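\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\ov}{\overline}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{ques}{Question}
\newtheorem{defi}{Definition}

\title{The least number of lines in a geometric dominant graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A connected graph is geometric dominant if no line of its metric space is properly contained in another.
Chen, Huzhang, Miao, and Yang showed that, apart from complete graphs, paths, and the 4-cycle, the least
number of lines in such a graph on $n$ vertices is $\Omega(n^{4/3})$ and $O(n^{4/3}\ln^{2/3} n)$.
We prove that this number is
\[ 3\cdot 2^{-5/3}\, n^{4/3} + \tfrac{2}{3}\, n\log_2 n + O(n). \]
We also show that these graphs can have any diameter greater than one, which answers a question of the same
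authors. The method gives the value $3\cdot 2^{-5/3} n^{4/3}+O(n)$ for metric spaces with distances in
$\{0,1,2\}$, confirming a guess of Chiniforooshan and Chv\'atal.
\end{abstract}

By a theorem of De Bruijn and Erd\H{o}s~\cite{DBE}, $n$ non-collinear points in the plane determine at least
$n$ lines. In a metric space, the line through two points consists of the two points and of every third point
that forms a degenerate triangle with them. Chen and Chv\'atal~\cite{CC} asked whether the theorem remains true
for these lines; the survey~\cite{Survey} describes the work that grew out of their question.

In several classes of metric spaces the least number of lines has order $n^{4/3}$. Throughout this article we put
\[ \beta = 3\cdot 2^{-5/3} = 0.9449\ldots \]
Chiniforooshan and Chv\'atal~\cite{ChCh} proved that the least number $h(n)$ of lines in a space with $n$ points
and distances in $\{0,1,2\}$ lies between $(2^{-7/3}+o(1))n^{4/3}$ and $(\beta+o(1))n^{4/3}$, and suggested that the upper
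bound is the truth. Aboulker, Chen, Huzhang, Kapadia, and Supko~\cite{ACHKS} obtained a lower bound of the same
order for graphs of bounded diameter.

Unlike lines in the plane, lines in a metric space may be nested. Chen, Huzhang, Miao, and Yang~\cite{CHMY}
studied the graphs in which this does not happen, and called them {\em geometric dominant}. For the least number
$g(n)$ of lines in a non-trivial geometric dominant graph on $n$ vertices they proved
$g(n)\in\Omega(n^{4/3})$ and $g(n)\in O(n^{4/3}\ln^{2/3} n)$. We know of no later improvement of either bound.
Here we determine the order of $g(n)$, the leading constant, and the second term:
\begin{equation}\label{eq.main}
 g(n) = \beta n^{4/3} + \tfrac23\, n\log_2 n + O(n).
\end{equation}

Section~\ref{sect.def} collects the definitions and the results we borrow. It was asked in~\cite{CHMY}, and again
in~\cite{Survey}, whether all non-trivial geometric dominant graphs have diameter 2. In Section~\ref{sect.diam} we
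see that their diameter is unbounded, so a proof of (\ref{eq.main}) has to cope with arbitrary distances.
Section~\ref{sect.ub} proves the upper bound by attaching a small set system to a complete multipartite graph.
Section~\ref{sect.lb} proves the lower bound; most of the work there is to show that in a graph with few lines almost
every vertex has a twin. In the appendix the same argument gives $h(n)=\beta n^{4/3}+O(n)$.

\section{Definitions and known facts}\label{sect.def}

We use the notation of~\cite{CHMY}. Let $G=(V,E(G))$ be a finite connected graph. The distance between $a$ and $b$
is written $ab$, adjacency is written $a\sim b$, and $N(a)$ is the set of neighbors of $a$. A {\em non-edge} is a
pair of distinct non-adjacent vertices. For distinct vertices, $[a_0a_1\ldots a_k]$ means that
$a_0a_k=a_0a_1+\dots+a_{k-1}a_k$. For $a\neq b$ the {\em line} $\ov{ab}$ is
\[ \ov{ab}=\{a,b\}\cup\{x : [xab] \text{ or } [axb] \text{ or } [abx]\}, \]
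and the pair $\{a,b\}$ is a {\em generator} of this line. When no distance exceeds 2,
\begin{equation}\label{eq.diam2}
\ov{ab}=\begin{cases} N(a)\sd N(b) & \text{if } a\sim b,\\
 \{a,b\}\cup(N(a)\cap N(b)) & \text{if } a\not\sim b,\end{cases}
\end{equation}
where $\sd$ is the symmetric difference.

Distinct vertices with the same neighborhood are {\em twins}. The classes of the equivalence relation $N(a)=N(b)$ are
the {\em twin classes}. A set is {\em twin-free} if no two of its vertices are twins in $G$.

\begin{defi}[\cite{CHMY}] A graph is {\em geometric dominant} if $L\subseteq L'$ implies $L=L'$ for all its lines $L$ and $L'$.
Complete graphs, paths, and $C_4$ are {\em trivial}. We write $g(n)$ for the minimum number of lines over all
non-trivial geometric dominant graphs with $n$ vertices.
\end{defi}

Let $\pi(a)$ be the set of vertices at odd distance from $a$. The following observations are essentially
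in~\cite{CHMY}.

\begin{fact}\label{fact.basic} In any connected graph:

(a) if $a\sim b$, then $\ov{ab}=\{x: xa\neq xb\}=\pi(a)\sd\pi(b)$;

(b) if $a\ne b$ belong to a clique $K$, then $\ov{ab}\cap K=\{a,b\}$;

(c) if $a$ and $a'$ are twins, then $aa'=2$ and $xa=xa'$ for every other $x$, so $\pi(a)=\pi(a')$;

(d) if $\{a,b\}$ is a non-edge and $a$ has a twin $a'\neq b$, then every generator of $\ov{ab}$ contains $a$.
\end{fact}

\begin{proof} Part (a) holds because $xa$ and $xb$ differ by at most 1, (b) follows from (a), and (c) is clear.
In (d) we have $a'b=ab\geq 2$ and $aa'=2$, so $a'\notin\ov{ab}$. A generator avoiding $a$ would thus avoid both
twins, and by (c) its line would contain both of them or neither.
\end{proof}

\begin{lem}[{\cite[Lemmas 4, 8, and 14]{CHMY}}]\label{lem.known}
Let $a$, $b$, $c$, $d$ be distinct vertices of a non-trivial geometric dominant graph.

(a) If $\ov{ab}=\ov{ac}$, then $[bac]$.

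(b) If $\ov{ab}=\ov{cd}$, then $ab=cd$, $ac=bd$, and $ad=bc$. If also $ab>1$, then $[acb]$, $[adb]$, $[cad]$, and $[cbd]$.

(c) If $\ov{ab}=\ov{ac}$ and $b,c\in N(a)$, then $b$ and $c$ are twins.
\end{lem}

The next lemma is a form of \cite[Lemma 10]{CHMY}.

\begin{lem}\label{lem.square} In a non-trivial geometric dominant graph, let $\{a,b\}$ and $\{c,d\}$ be disjoint edges with
$\ov{ab}=\ov{cd}$ and $a\sim c$. Then $b\sim d$, $ad=bc=2$, and $\ov{ac}=\ov{bd}$.
\end{lem}

\begin{proof} Lemma~\ref{lem.known}(b) gives $bd=1$ and $ad=bc$. Since $d\in\ov{ab}$, we have $ad\neq bd$, so $ad=2$.
Finally, $\pi(a)\sd\pi(b)=\pi(c)\sd\pi(d)$ implies $\pi(a)\sd\pi(c)=\pi(b)\sd\pi(d)$.
\end{proof}

We call such four vertices a {\em square}. So a square is an induced 4-cycle whose opposite sides generate equal lines;
its two non-edges are its {\em diagonals}.

We shall also use the Caro-Wei form of Tur\'an's theorem (see~\cite{AS}).

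\begin{fact}\label{fact.turan} Let $S$ be a non-empty set of vertices and $d_a=|S\setminus N(a)|$. Then $S$ contains a clique of size at least
$\sum_{a\in S}1/d_a\geq |S|^2/\sum_{a\in S}d_a$.
\end{fact}

\section{How large can the diameter be?}\label{sect.diam}

The vertices of the {\em Johnson graph} $J(m,D)$ are the $D$-subsets of an $m$-set, two of them being adjacent when they
share $D-1$ elements. The distance between $A$ and $B$ is $|A\sd B|/2$.

\begin{thm}\label{thm.johnson} For $D\geq 2$ and $m\geq 5D$, the graph $J(m,D)$ is a non-trivial geometric dominant graph of diameter $D$.
\end{thm}

\begin{proof} Only geometric dominance needs a proof. For vertices $A\neq B$ put $P=A\setminus B$, $Q=B\setminus A$,
$R=A\cap B$, and $S=P\cup Q$. For distinct vertices, $[AXB]$ is equivalent to $A\cap B\subseteq X\subseteq A\cup B$. Hence
\begin{equation}\label{eq.johnson}
 X\in\ov{AB}\iff X\setminus S=R \;\text{ or }\; X\cap S\in\{P,Q\}.
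\end{equation}
In particular $|X\cap S|=|P|$ for every $X\in\ov{AB}$. Suppose $\ov{AB}\subseteq\ov{A'B'}$, and define $P'$, $Q'$, $R'$, $S'$ accordingly.

{\em Case 1:} $|P|=D$. Then $\ov{AB}$ consists of all $D$-subsets of the $2D$-set $S$. They all meet $S'$ in the same
positive number of elements, so $S\subseteq S'$. Thus $S=S'$ and the lines are equal.

{\em Case 2:} $|P|<D$. Take a set $F$ of $D-|P|$ elements outside $A\cup B\cup A'\cup B'$. The vertices $P\cup F$ and
$Q\cup F$ lie on $\ov{AB}$, hence on $\ov{A'B'}$, and they fail the first alternative of (\ref{eq.johnson}) for that line.
So, after exchanging $A'$ and $B'$ if necessary, $P\cap S'=P'$ and $Q\cap S'=Q'$.
For $x\in P$ and $y\in Q'$, the vertex $X=(A\setminus\{x\})\cup\{y\}$ lies on $\ov{AB}$. If $x\notin P'$, then
$|X\cap S'|=|P'|+1$, which is impossible. Therefore $P=P'$ and $Q=Q'$.
If $|P|=1$, both lines consist of the vertices that meet $S$ in one element. If $|P|>1$, then $X\cap S\notin\{P,Q\}$, so
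$R'=X\setminus S=R$, and again the lines are equal.
\end{proof}

\section{The least number of lines --- upper bound}\label{sect.ub}

The graphs of~\cite{CHMY} are obtained from a large clique and a random part of logarithmic size by replacing every vertex
with a stable set. We keep this shape, with two changes. Only the vertices of the clique are replaced, which brings the
main term down to that of the complete multipartite graphs in~\cite{ChCh}. And most of the random choices give way to
a parity check code, which yields the right second term.

\begin{defi} Subsets $A_1,\ldots,A_k$ of a set $Z$ with $|Z|\geq 2$ form an {\em admissible family} if

(i) $A_i\sd A_j\not\subseteq A_h$ for all $i\neq j$ and all $h$;

(ii) every set of at most three elements of $Z$ lies in at least three of the $A_i$;

(iii) for all distinct $z,z'\in Z$, at least three of the $A_i$ contain $z$ but not $z'$.
\end{defi}

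Condition (i) makes the family cancellative in the sense of~\cite{FF}, and the transversals used below are the standard
example of such a family.

\begin{lem}\label{lem.family} Let $k$ be large and $s=\lceil\log_2k\rceil+2$. On a set of $2s$ elements there is an admissible family of
$k$ sets, each of size at least $s$.
\end{lem}

\begin{proof} Let $Z=\{1,\ldots,s\}\times\{0,1\}$, and call the sets $\{p\}\times\{0,1\}$ {\em columns}. Two subsets of $Z$ are
{\em far} if their symmetric difference contains two columns. Our sets will be pairwise far and each will contain at most one
column, so (i) will hold.

For every column take $s$ random sets, each consisting of that column and one element from every other column,
all choices being uniform and independent. Two of these $s^2$ sets fail to be far with probability at most $s2^{-(s-2)}$.
A set $S$ with $|S|\leq3$ contains at most one column. Each of the $s$ sets made for that column (or for a fixed column,
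if there is none) contains $S$ with probability at least $1/8$. Given $z\neq z'$, each of the $s$ sets made for a column avoiding
both contains $z$ but not $z'$ with probability at least $1/4$. So we have $O(s^4)$ requirements, each failing with
probability exponentially small in $s$. Fix an outcome in which the sets are pairwise far and satisfy (ii) and (iii).

Now consider the $2^{s-1}$ sets that have exactly one element in every column and an even number of elements with second
coordinate 1. They are pairwise far. For each of the $s^2$ sets already chosen, at most $2s$ of them are not far from it.
Since $2^{s-1}-2s^3\geq 2^{s-2}\geq k\geq s^2$, we can complete the family with $k-s^2$ of the others.
\end{proof}

Given an admissible family, take disjoint sets $V_1,\ldots,V_k$ of size at least 3, disjoint from $Z$. Form a graph on
$Z\cup V_1\cup\dots\cup V_k$ by joining every vertex of $V_i$ to all of $A_i$ and to all of $V_j$, for every $j\neq i$.
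There are no other edges.

\begin{lem}\label{lem.construction} This graph is non-trivial and geometric dominant. Its number of lines is at most
\[ \sum_i\binom{|V_i|}{2}+k|Z|+\sum_i|V_i|\,|Z\setminus A_i|+\binom{|Z|}{2}+\binom k2. \]
\end{lem}

\begin{proof} The graph has a triangle, and by (ii) its diameter is 2. In particular it is non-trivial. Write $I=\{1,\ldots,k\}$,
$B_z=\{i: z\in A_i\}$, and $V(J)=\bigcup_{i\in J}V_i$. By (\ref{eq.diam2}) the lines are of five types.
\[
\begin{array}{cll}
\text{type} & \text{generator} & \text{line}\\[2pt]
1 & a,b\in V_i & \{a,b\}\cup V(I\setminus\{i\})\cup A_i\\
2 & a\in V_i,\ z\in A_i & V_i\cup V(I\setminus B_z)\cup A_i\\
3 & a\in V_i,\ z\in Z\setminus A_i & \{a\}\cup V(B_z)\cup\{z\}\\
4 & z,z'\in Z & V(B_z\cap B_{z'})\cup\{z,z'\}\\
5 & a\in V_i,\ b\in V_j,\ i\neq j & V_i\cup V_j\cup(A_i\sd A_j)
\end{array}
\]
The five terms of the bound correspond to these types. Suppose $L\subseteq L'$; we show that $L=L'$.

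{\em Case 1:} One of the lines has type 5. A line of type 5 meets exactly two of the $V_i$, and by (i) its intersection with $Z$ lies
in no $A_h$. By (ii) and (iii), a line of any other type meets at least three of the $V_i$, and its intersection with $Z$ lies
in some $A_h$. So both lines have type 5, with the same $\{i,j\}$.

{\em Case 2:} $L$ has type 1 or 2, with index $i$, and $L'$ is not of type 5. By (i), $A_i$ lies in no $A_j$ with $j\neq i$;
by (ii) it then has more than three elements. So $L'$ has type 1 or 2, with the same index. A line of type 2 contains $V_i$ and misses
the non-empty set $V(B_z\setminus\{i\})$, so it is incomparable with these lines of type 1. If both lines have type 1, they have
the same $\{a,b\}$. If they have type 2, with elements $z$ and $z'$ respectively, then $B_{z'}\subseteq B_z$, and $z=z'$ by (iii).

{\em Case 3:} $L$ has type 3 or 4, and $L'$ is not of type 5. Let $S=L\cap Z$, so that $V_h\subseteq L$ whenever $S\subseteq A_h$.
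If $L'$ had type 1 with index $i$, then $S\subseteq A_i$ would give $V_i\subseteq L'$, which is false. If $L'$ had type 2 with index $i$ and element
$y$, then (ii) would give $h\neq i$ with $S\cup\{y\}\subseteq A_h$, and $V_h\subseteq L\setminus L'$. So $L'$ has type 3 or 4.
If $L'\cap Z=S$, the table shows that $L=L'$. Otherwise $S=\{z\}$ and $L'\cap Z=\{z,z'\}$, whence $B_z\subseteq B_{z'}$, contrary to (iii).
\end{proof}

Put $\kappa=(n^2/2)^{1/3}$, and note that
\begin{equation}\label{eq.kappa}
 \frac{\kappa^2}{2}+\frac{n^2}{2\kappa}=n\sqrt{2\kappa}-\frac{\kappa^2}{2}=\beta n^{4/3},\qquad \sqrt{2\kappa}=(2n)^{1/3}.
\end{equation}

\begin{thm}\label{thm.ub} $g(n)\leq\beta n^{4/3}+\frac23n\log_2n+O(n)$.
\end{thm}

\begin{proof} Apply Lemma~\ref{lem.family} with $k=\lceil\kappa\rceil$, so that $s=\frac23\log_2n+O(1)$. Split $n-2s$ vertices into
$V_1,\ldots,V_k$ as evenly as possible. By Lemma~\ref{lem.construction} the number of lines is at most
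$n^2/(2k)+2ks+ns+2s^2+k^2/2$, and (\ref{eq.kappa}) finishes the proof.
\end{proof}

\section{The least number of lines --- lower bound}\label{sect.lb}

In this section $G$ is a non-trivial geometric dominant graph with $n$ vertices and $\ell$ lines, and $n$ is large. Since $\beta<1$, we may
and do assume that
\[ \ell\leq n^{4/3}. \]
All implied constants are absolute. Let $W$ be the set of vertices that have a twin.

\begin{defi} A non-edge is {\em antipodal} if it is disjoint from some generator of its line, and {\em plain} otherwise.
\end{defi}

Our first goal is to show that $W$ has linear size. For this we bound separately the plain pairs, the edges, and the antipodal
pairs outside $W$. Antipodal pairs, and the property in part (a) below, appear in the study of pairs with a common line in~\cite{ACHKS}.

\begin{lem}\label{lem.antipodal} Let $\{a,b\}$ be antipodal.

(a) No vertex $x$ satisfies $[abx]$ or $[xab]$.

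(b) The generators of $\ov{ab}$ are antipodal, pairwise disjoint, and all at distance $ab$.
\end{lem}

\begin{proof} (a) Let $\{c,d\}$ be a generator disjoint from $\{a,b\}$, and suppose $[abx]$. By Lemma~\ref{lem.known}(b) we have $[acbx]$,
$[adbx]$, and $[cbd]$. So $cx=cb+bx$, $dx=db+bx$, and $cd=cb+bd$. Each of these is less than the sum of the other two, so
$x\notin\ov{cd}=\ov{ab}$, a contradiction. The case $[xab]$ is symmetric.

(b) By (a) and Lemma~\ref{lem.known}(a), every other generator is disjoint from $\{a,b\}$. By Lemma~\ref{lem.known}(b) it is at
distance $ab$, so it is antipodal and the same argument applies to it.
\end{proof}

\begin{lem}\label{lem.through} For any vertex $z$, the plain pairs $\{a,b\}$ with $[azb]$ generate distinct lines.
\end{lem}

\begin{proof} Two plain pairs with the same line intersect; call them $\{a,b\}$ and $\{a,c\}$. By Lemma~\ref{lem.known}(a),
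$bc=ba+ac>bz+zc$, which is impossible.
\end{proof}

\begin{lem}\label{lem.star} Let $Y$ be a set of vertices at distance at least 2 from a vertex $a$, and let $\lambda$ be the number of
distinct lines $\ov{ay}$ with $y\in Y$. If at most $M$ lines are generated by non-edges that meet $Y$, then $|Y|^2\leq3\lambda M$.
\end{lem}

\begin{proof} Partition $Y$ into $Y_1,\ldots,Y_\lambda$ according to the line $\ov{ay}$. For $y\in Y$ choose $y'\in N(a)$ with $[ay'y]$.
For distinct $x,y\in Y_i$, Lemma~\ref{lem.known}(a) gives $[xay]$, hence $[xx'ay'y]$. So $x'\neq y'$, and $\{x,y'\}$ is a non-edge
which is plain by Lemma~\ref{lem.antipodal}(a). This non-edge determines $x$, as its vertex outside $N(a)$, and then $i$ and $y$.
By Lemma~\ref{lem.through}, $\sum_i|Y_i|(|Y_i|-1)\leq M$. Also $\lambda\leq M$. As $r^2\leq 2r(r-1)+1$ for all $r$, we get
$\sum_i|Y_i|^2\leq3M$, and the Cauchy-Schwarz inequality applies.
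\end{proof}

\begin{lem}\label{lem.plain} There are $o(n^2)$ plain pairs.
\end{lem}

\begin{proof} For each line with a plain generator, fix one such generator and call its two vertices the {\em centers} of the line.
Every generator of the line contains a center. If $a$ is a center of $\lambda_a$ lines, then by Lemma~\ref{lem.star} at most
$\sqrt{3\lambda_a\ell}$ non-edges containing $a$ generate these lines. Since $\sum_a\lambda_a\leq2\ell$, the number of plain pairs is at most
$\sum_a\sqrt{3\lambda_a\ell}\leq\ell\sqrt{6n}=O(n^{11/6})$.
\end{proof}

We turn to the edges. By Lemma~\ref{lem.known}(c), if $X$ is twin-free, then for every vertex $a$ and line $L$,
\begin{equation}\label{eq.unique}
\text{at most one } b\in N(a)\cap X \text{ satisfies } \ov{ab}=L.
\end{equation}
In particular, distinct edges inside $X$ with the same line are disjoint.

\begin{lem}\label{lem.clique} Let $K$ be a clique and $X$ a twin-free set. At most $|X|(|K|+2\sqrt{|X|})$ edges inside $X$ generate a line
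of the form $\ov{uv}$ with $u,v\in K$.
\end{lem}

\begin{proof} Label each such edge $\{x,y\}$ with the pair $\ov{xy}\cap K$. By Fact~\ref{fact.basic}(b) the label determines the line, so by
(\ref{eq.unique}) the labels at a vertex are distinct. If $x$ is in $r_x$ labelled edges, there are therefore at least
$r_x(r_x-2|K|)$ ordered pairs $(y,y')$ such that $\{x,y\}$ and $\{x,y'\}$ have disjoint labels.

By Fact~\ref{fact.basic}(a), the union of the two labels is the 4-set $(\pi(y)\sd\pi(y'))\cap K$. So $(y,y')$ leaves at most six choices for the label of
$\{x,y\}$, and hence for $x$. This gives $\sum_xr_x(r_x-2|K|)\leq6|X|^2$. By convexity the mean $r$ of the $r_x$ satisfies
$r(r-2|K|)\leq6|X|$, so $r\leq2|K|+\sqrt{6|X|}$. The number of labelled edges is $r|X|/2$.
\end{proof}

\begin{lem}\label{lem.prism} Let $\{x_i,y_i\}$, $i=1,2,3$, be disjoint edges with the same line, where $x_1\sim x_2$ and $x_1\sim x_3$.
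If $\{x_1,y_2\}$ is antipodal, then $x_2\sim x_3$.
\end{lem}

\begin{proof} By Lemma~\ref{lem.square}, $y_1\sim y_j$ and $x_1y_j=y_1x_j=2$ for $j=2,3$. Suppose $x_2x_3=2$. Since $x_3\in\ov{x_2y_2}$, the
distance $x_3y_2$ is 1 or 3. The value 3 gives $[x_3x_1y_2]$, against Lemma~\ref{lem.antipodal}(a). So $y_1$, $x_2$, $x_3$ are pairwise
non-adjacent common neighbors of $x_1$ and $y_2$.

Let $\{c,d\}$ be a generator of $L=\ov{x_1y_2}$ disjoint from $\{x_1,y_2\}$. By Lemmas~\ref{lem.known}(b) and~\ref{lem.antipodal}(a),
\[ L=\{x_1,y_2\}\cup(N(x_1)\cap N(y_2))=\{c,d\}\cup(N(c)\cap N(d)). \]
Each of $c$ and $d$ forms just one non-edge inside $L$, so neither is among $y_1$, $x_2$, $x_3$. Hence both are adjacent to $x_1$, $y_1$, and $x_3$.
They are thus outside $\ov{x_1y_1}=\ov{x_3y_3}$, which makes them adjacent to $y_3$. The second description of $L$ now gives $y_3\in L$,
and the first gives $y_3\notin L$.
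\end{proof}

\begin{lem}\label{lem.squares} A twin-free set $X$ contains $O(n^{5/2})$ squares.
\end{lem}

\begin{proof} By (\ref{eq.unique}), a square in $X$ is determined by a diagonal and a third vertex. So by Lemma~\ref{lem.through}
at most $n\ell$ squares have a plain diagonal. Call a line {\em rich} if more than $\sqrt n$ edges inside $X$ generate it. A square is
also determined by two opposite sides, so at most $n\ell$ squares have a side whose line is not rich. Call the remaining squares in $X$ {\em good}.

For a line $L$, let $\Gamma_L$ be the auxiliary graph whose nodes are the edges inside $X$ that generate $L$, two nodes being linked if they are
opposite sides of a good square. Take a component of $\Gamma_L$, and list its nodes as $\{x_1,y_1\},\ldots,\{x_r,y_r\}$ so that each
but the first is linked to an earlier one. The ends can be named so that $K=\{x_1,\ldots,x_r\}$ is a clique. Indeed, suppose that
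$x_1,\ldots,x_{j-1}$ form a clique and that node $j$ is linked to node $i<j$. Let $x_j$ be the end adjacent to $x_i$. The diagonal
$\{x_i,y_j\}$ is antipodal, so Lemma~\ref{lem.prism} makes $x_j$ adjacent to every other $x_h$ with $h<j$.

If nodes $i$ and $j$ are linked, then $\ov{x_ix_j}$ is rich, and different links give different lines. By Lemma~\ref{lem.clique}
the component has at most $n(r+2\sqrt n)/\sqrt n$ links. It also has at most $r^2$ links. Using the first bound when $r\geq\sqrt n$
and the second otherwise, we get at most $3r\sqrt n$ links. The values of $r$, over all components of all $\Gamma_L$, add up to less than $n^2$.
So there are at most $3n^{5/2}$ good squares.
\end{proof}

\begin{lem}\label{lem.edges} A twin-free set $X$ contains $o(n^2)$ edges.
\end{lem}

\begin{proof} Let $e$ be the number of edges. There are at least $4e^2/n$ triples $(z,x,y)$ in $X$ with $z\sim x\sim y$ (we allow $z=y$). Group them
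according to $z$ and $\ov{xy}$. By the Cauchy-Schwarz inequality, there are at least $16e^4/(n^3\ell)$ tuples $(z,x,y,x',y')$ in $X$ with
\[ z\sim x\sim y,\qquad z\sim x'\sim y',\qquad \ov{xy}=\ov{x'y'}. \]
By (\ref{eq.unique}), $y'$ is determined by the other entries. At most $2n^3$ tuples have $\{x,y\}=\{x',y'\}$, and in the others the two edges are
disjoint. By Lemma~\ref{lem.through}, the pair $\{x,x'\}$ is plain in at most $2n^2\ell$ tuples.

In every remaining tuple $\{x,y,x',y'\}$ is a square. This is Lemma~\ref{lem.square} if $x\sim x'$. Otherwise $\{x,x'\}$ is antipodal and $xx'=2$.
Since $x\in\ov{x'y'}$ and $[xx'y']$ is impossible, we have $x\sim y'$, and Lemma~\ref{lem.square} applies again. A square arises from at most $24n$ tuples,
so by Lemma~\ref{lem.squares} there are $O(n^{7/2})$ tuples in all. Hence $e^4=O(n^{13/2}\ell)$, and $e=O(n^{47/24})$.
\end{proof}

For the antipodal pairs we refine \cite[Lemma 12]{CHMY}, which obtains $\binom t2$ lines from $t$ such pairs with a common line. We need twice as many
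lines, and we need them to have no antipodal generators.

\begin{lem}\label{lem.W} $|W|\geq n/10$.
\end{lem}

\begin{proof} The set $X=V\setminus W$ is twin-free. Let $\{a_i,b_i\}$, $1\leq i\leq t$, be a largest collection of antipodal pairs inside $X$ with a common line.
We claim that at least $t(t-1)$ lines have no antipodal generator. We may assume $t\geq2$. The $t$ pairs are disjoint and have a common distance $D$.
Let $T$ be their union, and let $u^*$ be the partner of $u\in T$. By Lemma~\ref{lem.known}(b),
\begin{equation}\label{eq.T}
 [uvu^*] \;\text{ and }\; uv=u^*v^*\qquad\text{for } u\in T \text{ and } v\in T\setminus\{u,u^*\}.
\end{equation}

{\em Case 1:} $D=2$. The only non-edges in $T$ are the $t$ pairs. For $i<j$, both $\ov{a_ia_j}$ and $\ov{a_ib_j}$ meet $T$ in $\{a_i,b_i,a_j,b_j\}$,
and they differ by (\ref{eq.unique}). So we have $t(t-1)$ lines generated by edges, and Lemma~\ref{lem.antipodal}(b) gives the claim.

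{\em Case 2:} $D\geq3$. For $i<j$, by (\ref{eq.T}) one of the two perfect matchings between $\{a_i,b_i\}$ and $\{a_j,b_j\}$ consists of two pairs at distance at
least $D/2$. Select the pairs of one such matching. Each of the $t(t-1)$ selected pairs is a non-edge, and is plain by (\ref{eq.T}) and
Lemma~\ref{lem.antipodal}(a). By Lemma~\ref{lem.antipodal}(b) its line has no antipodal generator. If two selected pairs have the same line, they are of the form
$\{u,v\}$ and $\{u,w\}$, and $vw=vu+uw\geq D$ by Lemma~\ref{lem.known}(a). Then (\ref{eq.T}) forces $w=v^*$. But $\{u,v\}$ and $\{u,v^*\}$ are never both selected.
This proves the claim.

By the claim, $t^2=O(\ell)$ and the number of antipodal pairs inside $X$ is at most
\[ t(\ell-t(t-1))\leq\max_{x\geq0}\,(x\ell-x^3)+O(\ell)=\frac{2}{3\sqrt3}\,\ell^{3/2}+O(\ell)\leq0.39n^2. \]
With Lemmas~\ref{lem.plain} and~\ref{lem.edges} we get $\binom{|X|}{2}\leq0.39n^2+o(n^2)$, so $|X|\leq0.9n$.
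\end{proof}

The next two lemmas will let us pass from a tenth of the vertices to almost all of them.

\begin{lem}\label{lem.attach} Let $K$ be a clique with $|K|\geq\sqrt n$, and let $Y$ be a twin-free set disjoint from $K$. If every vertex of $Y$ is adjacent to at least
half of $K$, then $|K||Y|\leq52\ell$.
\end{lem}

\begin{proof} Count the ordered pairs of edges $(\{u,y\},\{u',y'\})$ with $u,u'\in K$, $y,y'\in Y$, and $\ov{uy}=\ov{u'y'}$. At most $|K||Y|$ of them consist of equal edges.
In the others the edges are disjoint, since $K$ and $Y$ are both twin-free; so $y\sim y'$ and $\ov{yy'}=\ov{uu'}$ by Lemma~\ref{lem.square}. The edge $\{y,y'\}$ determines
$\{u,u'\}$, and so arises at most four times. By Lemma~\ref{lem.clique} the count is at most
\[ |K||Y|+4|Y|(|K|+2\sqrt n)\leq13|K||Y|. \]
By the Cauchy-Schwarz inequality it is at least $(|K||Y|/2)^2/\ell$.
\end{proof}

By Fact~\ref{fact.basic}(d), a non-edge inside $W$ is the only generator of its line, unless it is a whole twin class. There are at most $n/2$ exceptions, so
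\begin{equation}\label{eq.sparse}
 \sum_{a\in W}|W\setminus N(a)|\leq2\ell+2n=O(n^{4/3}).
\end{equation}

\begin{lem}\label{lem.heavy} For some absolute constant $c>0$, there is a clique $K\subseteq W$ with $|K|\geq cn^{2/3}$ whose vertices all lie in twin classes of size at least $cn^{1/3}$.
\end{lem}

\begin{proof} By (\ref{eq.sparse}) and Fact~\ref{fact.turan}, every subset of $W$ of size at least $n/20$ contains a clique of size $\Omega(n^{2/3})$. Let $K_0$ be such a clique in $W$.
By Fact~\ref{fact.basic}(b), $|K_0|=O(n^{2/3})$. Pick one vertex from each twin class in $W$ that misses $K_0$. By Lemma~\ref{lem.attach}, $O(n^{2/3})$ of these vertices are adjacent to
at least half of $K_0$, and by (\ref{eq.sparse}) there are $O(n^{2/3})$ others. So $W$ consists of at most $Cn^{2/3}$ twin classes, for a constant $C$.

The classes of size less than $n^{1/3}/(20C)$ cover at most $n/20$ vertices of $W$. By Lemma~\ref{lem.W} the others cover at least $n/20$, and we take $K$ inside their union.
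\end{proof}

\begin{thm}\label{thm.lb} $g(n)\geq\beta n^{4/3}+\frac23n\log_2n-O(n)$.
\end{thm}

\begin{proof} Take $K$ and $c$ from Lemma~\ref{lem.heavy}, and define
\[ U=\{v\in W: |K\setminus N(v)|\leq cn^{1/3}/8\}. \]
This is a union of twin classes. Let $M$ be the number of lines generated by non-edges that are not contained in $U$.

{\em Claim 1.} $n-|U|=O(n^{2/3}+M/\sqrt n)$. In particular $n-|U|=O(n^{5/6})$.

For any vertex $v$, the set $W\setminus N(v)$ is a union of twin classes, and the vertices of $K$ are in different classes. So
\begin{equation}\label{eq.weight}
 |W\setminus N(v)|\geq cn^{1/3}|K\setminus N(v)|.
\end{equation}
Together with (\ref{eq.sparse}) this gives $|W\setminus U|=O(n^{2/3})$. By Lemma~\ref{lem.attach}, $O(n^{2/3})$ vertices outside $W$ are adjacent to at least half of $K$.
Let $Y$ consist of the other vertices outside $W$. For $a\in W$, let $\lambda_a$ be the number of lines $\ov{ay}$ with $y\in Y\setminus N(a)$. By Fact~\ref{fact.basic}(d), no line
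is counted for two vertices $a$, so $\sum_a\lambda_a\leq M$. Now (\ref{eq.weight}) and Lemma~\ref{lem.star} give
\[ \frac{c^2n}{2}\,|Y|\leq\sum_{a\in W}|Y\setminus N(a)|\leq\sum_{a\in W}\sqrt{3\lambda_aM}\leq M\sqrt{3n}, \]
which proves Claim 1.

For $a\in U$ put $d_a=|U\setminus N(a)|$. Let $B=\{a\in U: d_a>4n^{1/3}\}$ and $\Lambda=\log_2(cn^{2/3}/2)$.

{\em Claim 2.} $M\geq|U\setminus B|\,\Lambda$.

For $a\in U\setminus B$, let $\mathcal L_a$ be the set of lines $\ov{az}$ with $z\notin U\cup N(a)$. The twins of $a$ are in $U$, so by Fact~\ref{fact.basic}(d) the sets $\mathcal L_a$ are
pairwise disjoint. It is enough to show that $|\mathcal L_a|\geq\Lambda$.

Let $K_a$ be the set of vertices of $K$ adjacent to all of $U\setminus N(a)$, and in particular to $a$. By the definitions of $U$ and $B$,
\[ |K_a|\geq|K|-d_a\,cn^{1/3}/8\geq cn^{2/3}/2. \]
Take distinct $u,v\in K_a$ and a twin $a'$ of $a$. The line $\ov{aa'}$ contains $\{a\}\cup N(a)$, while $a\notin\ov{uv}$. So the two lines differ, and geometric dominance provides
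$z\in\ov{uv}\setminus\ov{aa'}$. Then $z\notin\{a\}\cup N(a)$ and $zu\neq zv$. All vertices of $U\setminus N(a)$ are adjacent to both $u$ and $v$, so $z\notin U$ and $\ov{az}\in\mathcal L_a$.
By Fact~\ref{fact.basic}(a), $\ov{uv}=\ov{au}\sd\ov{av}$. Thus $z$ is on exactly one of $\ov{au}$ and $\ov{av}$; equivalently, $\ov{az}$ contains exactly one of $u$ and $v$.
The lines of $\mathcal L_a$ therefore separate every two vertices of $K_a$. This gives $2^{|\mathcal L_a|}\geq|K_a|$, and Claim 2 follows.

Let $K'$ be a largest clique in $U$, and let $\omega=|K'|$. We count three families of lines:
\begin{enumerate}
\item the $\binom\omega2$ lines generated by the pairs in $K'$;
\item the lines generated by the non-edges inside $U$ that are not whole twin classes, of which there are at least $\frac12\sum_{a\in U}d_a-n$;
\item the $M$ lines generated by the non-edges not contained in $U$.
\end{enumerate}
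A line of the second family has a single generator, so it is in neither of the other two. A line $\ov{uv}$ of the first family is generated by all four edges between
$\{u,u'\}$ and $\{v,v'\}$, where $u'$ and $v'$ are twins of $u$ and $v$. By Lemma~\ref{lem.known}(b), a non-edge generating this line meets all four edges, so by symmetry it is $\{u,u'\}$.
Lemma~\ref{lem.known}(a) then gives $[u'uv]$, which is false. So the three families are disjoint.

We have $\omega^2/2\geq\kappa\omega-\kappa^2/2$, and $\omega\geq\sum_{a\in U}1/d_a$ by Fact~\ref{fact.turan}. Hence the first two families together have at least
\begin{equation}\label{eq.two}
 \sum_{a\in U}\left(\frac{\kappa}{d_a}+\frac{d_a}{2}\right)-\frac{\kappa^2}{2}-\frac{3n}{2}
\end{equation}
lines. Every summand is at least $\sqrt{2\kappa}=(2n)^{1/3}$, and for $a\in B$ it exceeds $2n^{1/3}\geq\sqrt{2\kappa}+\Lambda$. By (\ref{eq.kappa}) and the two claims,
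\begin{align*}
\ell&\geq|U|\sqrt{2\kappa}-\kappa^2/2+|B|\Lambda+M-O(n)\\
&\geq\beta n^{4/3}+\bigl(1-O(n^{-1/6})\bigr)\bigl(|B|\Lambda+M\bigr)-O(n)\\
&\geq\beta n^{4/3}+\bigl(1-O(n^{-1/6})\bigr)|U|\Lambda-O(n)\\
&\geq\beta n^{4/3}+\tfrac23n\log_2n-O(n).\qedhere
\end{align*}
\end{proof}

Theorems~\ref{thm.ub} and~\ref{thm.lb} together give (\ref{eq.main}). Balancing the first two families by Tur\'an's theorem is an idea of~\cite{ChCh}, also used in~\cite{CHMY}.
Chiniforooshan and Chv\'atal observed that it yields the constant $\beta$ on a set of vertices that have twins. What was missing is control of the other vertices.

\section{Discussions}

The argument of Claim 2 answers one more question from~\cite{CHMY}. The {\em super geometric dominant} graphs defined there have diameter 2, and none of their lines lies in a set
$\{a\}\cup N(a)$. The authors constructed such graphs with $O(n\ln n)$ non-edges and asked whether fewer are possible. Their order of magnitude is optimal.

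\begin{fact} A super geometric dominant graph on $n$ vertices has at least $(\frac12-o(1))n\log_2n$ non-edges.
\end{fact}

\begin{proof} We may assume that there are at most $n\log_2n$ non-edges, so that Fact~\ref{fact.turan} gives a clique $K$ of size $\Omega(n/\ln n)$. Suppose that a vertex $a$ is in $d$ non-edges.
For distinct $u,v\in K\cap N(a)$, one of the $d$ vertices outside $\{a\}\cup N(a)$ lies on $\ov{uv}=N(u)\sd N(v)$. So $2^d\geq|K|-d-1$, and $d\geq(1-o(1))\log_2n$ for every $a$.
\end{proof}

We have not determined the linear term in (\ref{eq.main}). The number of lines needed to separate a clique is an integer, so the fractional part of $\log_2\kappa$ may play a role.

\begin{ques} Does $\bigl(g(n)-\beta n^{4/3}-\frac23n\log_2n\bigr)/n$ tend to a limit?
\end{ques}

Lemma~\ref{lem.W} shows that graphs without twins are not extremal, but it gains only a constant factor for them.

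\begin{ques} Is there an $\varepsilon>0$ such that every non-trivial geometric dominant graph without twins has $\Omega(n^{4/3+\varepsilon})$ lines?
\end{ques}

\appendix

\section{Metric spaces with distances 0, 1, and 2}

Recall that $h(n)$ is the least number of lines in a metric space on $n$ points with all distances in $\{0,1,2\}$.

\begin{thm} $h(n)=\beta n^{4/3}+O(n)$.
\end{thm}

\begin{proof} As in~\cite{ChCh}, the balanced complete multipartite graph with $k=\lceil\kappa\rceil$ parts has at most $\binom k2+n^2/(2k)$ lines, which gives the upper bound.

For the lower bound, take a space with $\ell\leq n^{4/3}$ lines and write $a\sim b$ when $ab=1$. The lines are given by (\ref{eq.diam2}), and $\pi(a)=N(a)$. Fact~\ref{fact.basic} and
Lemma~\ref{lem.known}(c) are immediate. Lemma~\ref{lem.known}(b) holds too. Indeed, if one of two disjoint generators of a line is a non-edge, then the four distances between the two pairs are 1,
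and so the other pair is a non-edge as well. If both are edges, then each of the four points is adjacent to exactly one point of the other pair.

Lemma~\ref{lem.known}(a) may fail, so we replace its consequences. Lemma~\ref{lem.antipodal}(a) is trivial, as no distance exceeds 2. By (\ref{eq.diam2}), distinct non-edges with the same line are disjoint.
So all plain pairs generate distinct lines, which implies Lemmas~\ref{lem.through} and~\ref{lem.plain}. In place of Lemma~\ref{lem.antipodal}(b), a line generated by an edge has at most two antipodal
generators, because they are disjoint and each of them meets the edge.

The proofs of Lemmas~\ref{lem.square}, \ref{lem.clique}--\ref{lem.edges}, and~\ref{lem.attach} use nothing else. In the proof of Lemma~\ref{lem.W} only Case 1 occurs, and the bound on the number of antipodal
pairs grows by at most $2\ell$. So Lemma~\ref{lem.W} holds, and with it Lemma~\ref{lem.heavy}; let $K$ be the clique it provides.

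By Lemma~\ref{lem.attach}, $O(n^{2/3})$ points outside $W$ are adjacent to at least half of $K$. Every other point outside $W$ forms at least $|K|/2$ non-edges with $K$. These non-edges are plain by
Fact~\ref{fact.basic}(d), so there are at most $\ell$ of them. Hence $|W|=n-O(n^{2/3})$. Now take the first two families in the proof of Theorem~\ref{thm.lb}, with $W$ in place of $U$. They are disjoint for the
same reason as before, and (\ref{eq.two}) gives
\[ \ell\geq|W|\sqrt{2\kappa}-\kappa^2/2-O(n)=\beta n^{4/3}-O(n). \qedhere \]
\end{proof}

\end{document}
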